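# A central limit theorem for all functions of bounded variation of half-heavy-tailed Wigner matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Wigner matrices with tail index α ∈ (2,4), the central limit theorem for linear statistics was known for finite sums of resolvents. We prove it for every function of bounded variation, and for unbounded functions up to the optimal growth exponent α/2. In fact the statistic is asymptotically an explicit sum of independent random variables, uniformly over the unit ball of BV. This gives Gaussian fluctuations of the eigenvalue counting function at every energy, and of individual bulk eigenvalues. We also disprove the conjecture of Lodhia and Maltsev that a finite limiting variance suffices for the central limit theorem.

## 1. Introduction

Let $A=(a_{ij})=N^{-1/2}(x_{ij})$ be an $N\times N$ Hermitian matrix whose entries $x_{ij}$, $i\le j$, are independent.

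- For $i<j$ they are copies of a real or complex variable $x$ with $\mathbb Ex=0$ and $\mathbb E|x|^2=1$. The tail $\mathbb P(|x|>y)$ is regularly varying of index $-\alpha$, where $2<\alpha<4$.
- The diagonal entries are copies of a fixed real centered variable, with $\mathbb P(|x_{11}|>y)\le C\,\mathbb P(|x|>y)$.

This includes the real and complex models of [BM, LM]. Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues. Put
$$\mathcal N(E)=\#\{i:\lambda_i>E\},\qquad s^2=N^2\,\mathbb P(|x|>\sqrt N)=N^{2-\alpha/2+o(1)},\qquad Y^\circ=Y-\mathbb EY .$$
Let $\rho$ be the semicircle density and $m(z)=\int\rho(y)(y-z)^{-1}dy$. For $u>0$ define the signed measure
$$\Lambda_u(dy)=\frac{u^2(y^2-2-2u^2)\,\mathbf 1_{|y|<2}\,dy}{\pi\sqrt{4-y^2}\,\big((1+u^2)^2-u^2y^2\big)}+\Big(\mathbf 1_{u>1}+\tfrac12\mathbf 1_{u=1}\Big)\big(\delta_{u+1/u}+\delta_{-u-1/u}\big),$$
and set
$$\Sigma(f,g)=\frac\alpha2\int_0^\infty\Lambda_u(f)\Lambda_u(g)\frac{du}{u^{1+\alpha}},\qquad S_N(f)=\sum_{i<j}\Lambda_{|a_{ij}|}(f).$$

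### Previous results

Benaych-Georges and Maltsev [BM] proved, for power tails, that $(\operatorname{Tr}f(A))^\circ/s$ is asymptotically Gaussian when $f$ is a finite linear combination of functions $(z-y)^{-1}$. They explain that the available concentration inequalities do not allow an extension to other test functions. For bounded variation those inequalities give only the order $\sqrt N\gg s$.

Lodhia and Maltsev [LM] identified the covariance as the kernel $\Sigma$, up to normalization, and showed that it is finite on bounded continuous functions. They conjectured that the central limit theorem holds whenever $\Sigma(f,f)<\infty$. (The arXiv version of [LM] prints the density of $\Lambda_u$ with the opposite sign. The sign above is the one that gives total mass zero.)

Malysheva [M] proved the sample covariance analogue of [BM], again for resolvents. Aggarwal [A] proved a weak local law in the bulk and bulk universality. I know of no earlier central limit theorem at scale $s$ for this model with non-analytic test functions.

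### New results

Write $V(f)$ for the total variation of $f:\mathbb R\to\mathbb R$. No continuity is assumed.

**Theorem 1.** For every $r\in[1,\infty)$,
$$\sup_{V(f)\le1}\big\|(\operatorname{Tr}f(A)-S_N(f))^\circ\big\|_{r}=o(s),\qquad \sup_{V(f)\le 1}\big\|(\operatorname{Tr}f(A))^\circ\big\|_r\le C_r\,s .$$

Let $\mathcal T$ be the space of sums $f_1+f_2$, where $V(f_1)<\infty$ and $f_2$ is locally Lipschitz with $|f_2'(y)|\le C(1+|y|)^{\gamma-1}$ for some $\gamma\in(0,\alpha/2)$.

**Theorem 2.** The process $\big((\operatorname{Tr}f(A))^\circ/s\big)_{f\in\mathcal T}$ converges in finite-dimensional distributions to the centered Gaussian process with covariance $\Sigma$. The covariances also converge.

The growth exponent is optimal, since $\Sigma(f,f)=\infty$ for $f(y)=(1+y^2)^{\alpha/4}$.

**Corollary 3.** (a) For every $E\in\mathbb R$, $\mathcal N(E)^\circ/s$ converges to a centered Gaussian variable with variance
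$$\sigma^2(E)=\begin{cases}\dfrac{\alpha}{2\pi^2}\displaystyle\int_0^\infty\big(\arg(1-u^2e^{-2i\phi})\big)^2\frac{du}{u^{1+\alpha}},&E=2\cos\phi\in(-2,2),\\[2mm] \dfrac12\Big(\dfrac{|E|-\sqrt{E^2-4}}2\Big)^{\alpha},&|E|\ge2 .\end{cases}$$
This variance vanishes only at $E=0$.

(b) Suppose $i/N\to\int_E^2\rho$ with $|E|<2$, and let $\gamma_N=\inf\{y:\mathbb E\mathcal N(y)\le i\}$. Then $N(\lambda_i-\gamma_N)/s$ converges to a centered Gaussian variable with variance $\sigma^2(E)/\rho(E)^2$.

Thus bulk eigenvalues away from $0$ fluctuate on the scale $N^{-\alpha/4+o(1)}$. He [H] found a similar phenomenon for sparse matrices.

**Theorem 4.** Suppose that $x$ is real or that $\mathbb Ex^2=0$. Let $0<\theta<(\alpha-2)/4$. There is a real $\theta$-Hölder function $f$ supported in $[-1,1]$ such that $(\operatorname{Tr}f(A)-c_N)/s$ is not tight for any constants $c_N$.

This $f$ has $\Sigma(f,f)<\infty$. So the conjecture of [LM] fails for every entry law allowed there, although it holds on $\mathcal T$. I do not determine the exact regularity threshold between Theorems 2 and 4.

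### Method

The row martingale used in [BM] works down to a certain mesoscopic scale (Section 4). To go below that scale, we add the last rows of $A$ one at a time and move the spectral parameter along a random characteristic (Section 5). The idea of random characteristics comes from von Soosten and Warzel [SW], who use it for matrix diffusions. Here it is run along the minor process, where a suitably smoothed counting function has almost deterministic increments. One argument covers the bulk, the edges and the outliers.

## 2. Preliminaries

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-\infty})$, uniformly in the parameters. We write $z=E+i\eta$ with $\eta>0$, and take $N$ large. We use the classical inequalities of Chernoff, Talagrand (convex concentration), Freedman, Burkholder–Rosenthal, von Bahr–Esseen and Paley–Zygmund.

Fix $\alpha/2<p<p_1<2$ and any $\delta>0$ with $p_1(\frac12+2\delta)<1$ and $5\delta<1-\alpha/4$. Put
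$$\varepsilon=\frac{s^2}N,\qquad n_0=N-\lfloor N^{1-2\delta}/s\rfloor,\qquad t=1-\frac{n_0}N\sim \frac{N^{-2\delta}}s,$$
$$\mathcal D=\{z:|E|\le2N^3,\ N^{-1+\delta}\le\eta\le10\}.$$

Let $a=x/\sqrt N$ and $\beta<\alpha<\beta'$. Karamata's theorem and Potter's bounds [BGT] give
$$\frac{N^2}{s^2}\mathbb P(|a|>u)\to u^{-\alpha},\quad \frac{N^2}{s^2}\mathbb E|a|^{\beta'}\mathbf 1_{|a|\le u}\to\frac{\alpha u^{\beta'-\alpha}}{\beta'-\alpha},\quad \frac{N^2}{s^2}\mathbb P(|a|>u)\le C_\beta u^{-\beta}.\tag{1}$$
The limits hold for fixed $u>0$, and the inequality holds for all $u\ge1$.

### The independent sums

Write $-1/m(E+i0)=\mu^{-1}e^{i\phi}$ with $\mu\in[0,1]$ and $\phi\in[0,\pi]$. Both $\mu$ and $\phi$ are continuous in $E\in[-\infty,\infty]$. For $|E|\le 2$ we have $\mu=1$ and $E=2\cos\phi$. With $\arg\in[0,\pi]$,
$$\psi(u,E):=\Lambda_u((E,\infty))=\frac1\pi\Big[\arg\big(e^{i\phi}-\mu^2u^2e^{-i\phi}\big)-\phi\Big],\tag{2}$$
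except when $|E|\ge2$ and $u=1/\mu$.

To check this, note that on $(-2,2)$ the $\phi$-derivative of each side is
$$\frac1\pi\Big[\frac{1-u^4}{1-2u^2\cos2\phi+u^4}-1\Big],$$
and that the two sides have the same limit as $\phi\downarrow0$. Letting $\phi\uparrow\pi$ gives $\Lambda_u(\mathbb R)=0$, and (2) for $|E|\ge2$ follows. The same formula gives $|\Lambda_u|(\mathbb R)\le C\min(1,u^2)$.

**Lemma 5.** Theorem 2 holds with $S_N(f)$ in place of $\operatorname{Tr}f(A)$, and $\|S_N(f)^\circ\|_r\le C_rsV(f)$. If $E_N\to E\in[-\infty,\infty]$, then
$$\operatorname{Var}\sum_{i<j}\big(\psi(|a_{ij}|,E_N)-\psi(|a_{ij}|,E)\big)=o(s^2).$$

*Proof.* For $f\in\mathcal T$, the function $u\mapsto\Lambda_u(f)$ is continuous off a countable set and bounded by $C\min(u^2,u^\gamma)$. By (1),
$$s^{-2}\tbinom N2\,\mathbb E\,\Lambda_{|a|}(f)\Lambda_{|a|}(g)\to\Sigma(f,g).$$
Also $N^2\mathbb E|\Lambda_{|a|}(f)|^{2+c}=O(s^2)$ for small $c>0$, and $|\mathbb E\Lambda_{|a|}(f)|\le C/N$. Hence the covariances converge and Lyapunov's theorem applies.

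The moment bound is Rosenthal's inequality, since $|\Lambda_u(f)|\le CV(f)\min(1,u^2)$. Finally, (2) shows that $\psi(\cdot,E_N)\to\psi(\cdot,E)$ locally uniformly off at most one point. Together with (1), this gives the last claim. ∎

### Minors

For $J\subset[N]=\{1,\dots,N\}$, let $A_J$ be the principal minor, and put
$$G_J=(A_J-z)^{-1},\quad g_J=\tfrac1N\operatorname{Tr}G_J,\quad W_J=z+g_J,\quad L_J=\operatorname{Tr}\log(z-A_J).$$
Logarithms are principal, and $L_J'=-Ng_J$. A subscript $n$ stands for $J=[n]$.

For $k\notin J$ let $a_j=a_{jk}$, $\mathbf a=(a_j)_{j\in J}$, and $Q=z-a_{kk}+\mathbf a^*G_J\mathbf a$. Then $\operatorname{Im}Q>0$, and Schur's formula gives
$$(G_{J\cup k})_{kk}=-\frac1Q,\qquad L_{J\cup k}-L_J=\log Q,\qquad N|g_{J\cup k}-g_J|=\Big|\frac{Q'}Q\Big|\le\frac1\eta.\tag{3}$$

Let $\mathbb E_k$ and $\operatorname{Var}_k$ refer to the randomness of row $k$. Write $Q=W_J+\xi+D$, where
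$$\xi=-a_{kk}+\sum_{i\ne j}\bar a_i(G_J)_{ij}a_j,\qquad D=\sum_j\big(|a_j|^2-\tfrac1N\big)(G_J)_{jj}.$$
Both terms are centered. Since $\operatorname{Tr}G_JG_J^*=N\operatorname{Im}g_J/\eta$,
$$\mathbb E_k|\xi|^2\le C\,\frac{\operatorname{Im}W_J}{N\eta}.\tag{4}$$

Let $\mathcal F_k=\sigma(A_{[k]})$. The martingale differences of a function $F$ of $A_{[n]}$ are $\mathbb E[F-\mathbb E_kF\mid\mathcal F_k]$. Hence
$$\operatorname{Var}F\le\sum_k\mathbb E\operatorname{Var}_kF,\qquad \|F^\circ\|_{2r}^2\le C_r\Big(1+\sum_k\|\operatorname{Var}_kF\|_r\Big).\tag{5}$$
The second bound is the Burkholder–Rosenthal inequality, and assumes $|F-\mathbb E_kF|\le C$.

## 3. Resolvent estimates

**Lemma 6.** For each $J$, w.o.p. the following hold for all $z\in\mathcal D$.

(a) $\frac1N\sum_k|(G_J)_{kk}|^r\le C\big(1+\frac{\log^2N}{N\eta^r}\big)$ for $1\le r\le2$.

(b) $\frac1N\sum_k|(G_J)_{kk}|^2\le C$ if $N\eta\operatorname{Im}W_J\ge\log^3N$.

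*Proof.* We first show that, for a deterministic matrix $T\ge0$ and $\mathbf x=\sqrt N\mathbf a$,
$$\mathbb P(\mathbf x^*T\mathbf x\le c\operatorname{Tr}T)\le C\exp(-c\operatorname{Tr}T/\|T\|).\tag{6}$$
Choose $B$ so that $\mathbb P(|x|\le B)\ge\frac12$ and $\operatorname{Var}(x\mid|x|\le B)\ge\frac12$. Let $I=\{j:|x_j|\le B\}$. By Chernoff's bound, $\sum_{j\in I}T_{jj}\ge\frac14\operatorname{Tr}T$ outside an event of the probability allowed in (6). Condition on $I$ and on the coordinates outside $I$. Then $\|T^{1/2}\mathbf x\|$ is a convex $\|T\|^{1/2}$-Lipschitz function of bounded independent variables. Its second moment is at least $\frac12\sum_{j\in I}T_{jj}$. Talagrand's inequality gives (6).

Drop the subscript $J$, and put $Y(z)=N\eta\operatorname{Im}g(z)$. Let $Q_k=-1/G_{kk}$. Apply (6) to $T=\operatorname{Im}G_{J\setminus k}$ and use (3). We find that, w.o.p., $Y\ge\log^2N$ implies $\operatorname{Im}Q_k\ge c\operatorname{Im}g$ for all $k$. Summing the identity $\operatorname{Im}G_{kk}=|G_{kk}|^2\operatorname{Im}Q_k$ then bounds $\frac1N\sum|G_{kk}|^2$ by $1/c$. By a polynomially fine net, w.o.p. and throughout $\mathcal D$,
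$$Y(z)\ge2\log^2N\quad\Longrightarrow\quad\frac1N\sum_k|G_{kk}|^2\le C.\tag{7}$$

For (a), let $\eta_1$ be the least $y\ge\eta$ such that $y\ge1$ or $Y(E+iy)\ge2\log^2N$. The conclusion of (7) holds at $E+i\eta_1$. For $\eta\le y<\eta_1$, the vector $(\partial_yG_{kk}(E+iy))_k$ has $\ell^\infty$ norm at most $y^{-2}$. Its $\ell^1$ norm is at most $Yy^{-2}\le2y^{-2}\log^2N$. So its $\ell^r$ norm is at most $(2\log^2N)^{1/r}y^{-2}$, and integration in $y$ gives (a).

For (b), use $N\eta\operatorname{Im}W=N\eta^2+Y$. Either (7) applies, or $N\eta^2\ge\log^2N$ and (a) applies with $r=2$. ∎

The next lemma is a weak local law at all energies. In the bulk, a quantitative version is in [A].

**Lemma 7.** Let $|J|\ge n_0-2$. For every fixed $\kappa>0$, w.o.p. $\sup_{\mathcal D}|g_J-m|\le\kappa$. In particular, w.o.p. on $\mathcal D$,
$$|W_J|\ge\tfrac12,\qquad|W_J|\asymp1+|z|,\qquad\operatorname{Im}W_J\le C.\tag{8}$$

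*Proof.* Choose $r\in(1,\alpha/2)$ with $r(1-\delta)<1$, and let $r'$ be its conjugate exponent. Fix $z\in\mathcal D$. By Lemma 6(a), the event $\Omega=\{\frac1N\sum|G_{kk}|^r\le C\}$ holds w.o.p., and $|g|\le C$ on it. Put
$$R=\frac{\big||J|/N+Wg\big|}{1+|z|}.$$
Let $\Omega_k$ and $R_k$ be the same objects for $J\setminus k$. By (3), $|R-R_k|\le CN^{-\delta}$ on $\Omega\cup\Omega_k$.

We have $|J|/N+Wg=\frac1N\sum_k(1+WG_{kk})$ and $1+WG_{kk}=G_{kk}(W-Q_k)$. Hence on $\Omega$,
$$\frac{|1+WG_{kk}|}{1+|z|}\le C(1+|G_{kk}|)\min(1,|Q_k-W|).$$
Hölder's inequality gives $R^{r'}\le\frac CN\sum_k\min(1,|Q_k-W|)$ on $\Omega$.

On $\Omega_k$ we have $\mathbb E_k|Q_k-W_{J\setminus k}|^r\le N^{-c}$. This follows from (4) and the von Bahr–Esseen bound $\mathbb E_k|D|^r\le CN^{1-r}$. Since $R_k$ and $\Omega_k$ do not depend on row $k$,
$$\kappa^{r'}\mathbb P(R\ge\kappa)\le N^{-c}\max_k\mathbb P(R_k\ge\tfrac34\kappa,\ \Omega_k)+O(N^{-\infty})\le N^{-c}\,\mathbb P(R\ge\tfrac\kappa2)+O(N^{-\infty}).$$
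Here $c>0$ does not depend on $\kappa$. Iterating any fixed number of times shows that $R<\kappa$ w.o.p.

By a net argument, for each fixed $\kappa$, w.o.p. throughout $\mathcal D$,
$$|g-m|\,|g-1/m|=|1+zg+g^2|\le\kappa(1+|z|).$$
For large $|E|$ this proves the claim, because $|g|\le C$ and $|1/m|\ge|z|-1$. For bounded $E$, $g$ is within $C\sqrt\kappa$ of one of the two roots, and at $\eta=10$ that root is $m$. The distance $|z^2-4|^{1/2}$ between the roots increases with $\eta$. By continuity, as $\eta$ decreases, $g$ stays near $m$ until the roots are within $3C\sqrt\kappa$ of each other. From then on it is near both.

Finally, (8) follows from $z+m=-1/m$ and $|m|\le1$. ∎

We now study one row. Condition on $A_J$, fix $z$, and write
$$W=W_J(z),\quad b_j=\frac{(G_J)_{jj}}W,\quad q=\frac{\operatorname{Im}W}{N\eta|W|^2},\quad X=\arg Q-\arg W,\quad\Phi(y)=\min(|y|,|y|^2).$$

**Lemma 8.** (a) If $\frac1N\sum|b_j|^p\le C$, then
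$$\mathbb E_k\Phi(Q/W-1)+|\mathbb E_kX|+\mathbb E_kX^2\le C'(q+\varepsilon).$$

(b) Let $E_\infty\in[-\infty,\infty]$ have parameters $\mu,\phi$, and put $b=-\mu^2e^{-2i\phi}$. Suppose that, along a sequence of deterministic data $(A_J,z)$,
$$q=o(\varepsilon),\qquad\arg W\to\phi,\qquad\frac1N\sum|b_j-b|^p\to0.$$
Then $\operatorname{Var}_k\big(X-\pi\sum_j\psi(|a_j|,E_\infty)\big)=o(\varepsilon)$.

*Proof.* For any coefficients $c_j$,
$$\mathbb E_k\Phi\Big(\sum_j\big(|a_j|^2-\tfrac1N\big)c_j\Big)\le C\sum_j\mathbb E\,\Phi(|a|^2c_j)\le\frac{C\varepsilon}N\sum_j\big(|c_j|+|c_j|^p\big).\tag{9}$$
For the first inequality, split $|a_j|^2c_j$ according to whether its modulus is at most $1$. Center both parts and use $\Phi(y+y')\le4(|y|^2+|y'|)$. For the second, use $\Phi(y)\le|y|$ when $|a|>1$ and $\Phi(y)\le|y|^p$ when $|a|\le1$, and apply (1).

Put $Y=Q/W-1$. Then $\mathbb E_kY=0$, and (4) and (9) give $\mathbb E_k\Phi(Y)\le C(q+\varepsilon)$. The number $X\in(-\pi,\pi)$ is an argument of $1+Y$. Therefore $|X-\operatorname{Im}Y|\le C\Phi(Y)$ and $X^2\le C\min(1,|Y|^2)$. This proves (a).

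For (b), (4) and (9) give
$$Y=b\sum_j\big(|a_j|^2-\tfrac1N\big)+Y',\qquad\mathbb E_k\Phi(Y')=o(\varepsilon).$$
Fix $\tau\in(0,1)$ and write $Y=b\sum|a_j|^2\mathbf 1_{|a_j|>\tau}+Y_\tau$. The remainder $Y_\tau$ is the sum of $Y'$, the centered contribution of the small entries, and a constant $O_\tau(\varepsilon)$. By (1),
$$\mathbb E_k\min(1,|Y_\tau|^2)+\operatorname{Var}_k\sum_j\psi(|a_j|,E_\infty)\mathbf 1_{|a_j|\le\tau}\le(C\tau^{4-\alpha}+o(1))\,\varepsilon.\tag{10}$$
It remains to bound the second moment of $X-\pi\sum_j\psi(|a_j|,E_\infty)\mathbf 1_{|a_j|>\tau}$. Let $T=\#\{j:|a_j|>\tau\}$, a binomial variable with mean $O_\tau(\varepsilon)$.

The contribution of $\{T=0\}$ is bounded by a constant times (10). The contribution of $\{T\ge2\}$ is at most $C\,\mathbb ET^2\mathbf 1_{T\ge2}=O_\tau(\varepsilon^2)$.

On $\{T=1\}$, let $U$ be the modulus of the large entry. Its conditional law converges to a Pareto law, which has no atoms. For every $c>0$ we have $\mathbb P(T=1,|Y_\tau|>c)=o(\varepsilon)$. For $Y'$ this is Markov's inequality. For the small entries, sum over the position of the large entry, and use independence and Chebyshev's inequality.

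Thus, outside a part of $\{T=1\}$ of probability $o(\varepsilon)$,
$$Q/|W|=e^{i\phi}-\mu^2U^2e^{-i\phi}+o(1).$$
The function $\arg$ is continuous on the closed upper half-plane minus $0$, and the main term vanishes for at most one value of $U$. By (2) and boundedness, $\{T=1\}$ contributes $o(\varepsilon)$. Now let $\tau\downarrow0$. ∎

## 4. The smoothed counting function

In this section and the next, fix $|E|\le N^3$ and a precision $K\in[N^{-\delta}s,N]$.

### Choice of the spectral parameter

Let $\hat W=\mathbb EW_{n_0}$. The function $-1/\hat W$ preserves the upper half-plane and is asymptotic to $-1/z$ at $i\infty$. So it is the Stieltjes transform of a probability measure. Subordination for its free convolution with a semicircle law of variance $t$ [B] gives an analytic self-map $\omega(\cdot)$ of the upper half-plane with
$$\omega(z)+t/\hat W(\omega(z))=z.$$
Taking imaginary parts and using $\operatorname{Im}\hat W(\omega)\ge\operatorname{Im}\omega$, we get $\operatorname{Im}\omega(z)\ge\eta$ and $|\omega(z)-z|\le\sqrt t$.

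By Lemma 7, $\hat W$ satisfies (8). The continuous function $\eta\mapsto N\eta\operatorname{Im}\hat W(\omega(E+i\eta))$ is therefore at most $CN^\delta<K$ at $\eta=N^{-1+\delta}$. It is at least $K$ at $\eta=\sqrt{K/N}$. Choose $\eta_*$ between these points where it equals $K$, and put
$$\omega=\omega(E+i\eta_*),\qquad\eta_0=\operatorname{Im}\omega,\qquad\hat w=\hat W(\omega),\qquad\hat v=\operatorname{Im}\hat w.$$
These quantities are deterministic and satisfy
$$N\eta_*\hat v=K,\qquad\eta_0=\eta_*+\frac{t\hat v}{|\hat w|^2},\qquad|\omega-E|\le\sqrt t+\sqrt{K/N}.\tag{11}$$
Consequently
$$\eta_*\ge cN^{-1+4\delta},\qquad\frac{\hat v}{\eta_0|\hat w|^2}\le\frac1t,\qquad\eta_0|\hat w|\ge\sqrt{\frac{tK}N}\ge N^{-1/2-2\delta}.\tag{12}$$
Define
$$F(\zeta)=\operatorname{Im}L_{n_0}(\zeta),\qquad Z=N\eta_0\big(W_{n_0}(\omega)-\hat w\big).$$

**Proposition 9.** (a) $\|F(\omega)^\circ\|_r+\|Z\|_r\le C_rs$, uniformly in $E$ and $K$.

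(b) Let $K=\kappa s$ with $\kappa>0$ fixed, and let $E=E_N\to E_\infty\in[-\infty,\infty]$. Put $S=\sum_{i<j\le n_0}\psi(|a_{ij}|,E_\infty)$. Then
$$\operatorname{Var}(F(\omega)-\pi S)+\mathbb E|Z|^2=o(s^2).$$

*Proof.* Let $\Delta$ be the closed disc of radius $\eta_0/2$ about $\omega$. Since $L_{n_0}$ is analytic,
$$Z=-\frac{2i}\pi\int_0^{2\pi}F\big(\omega+\tfrac12\eta_0e^{i\vartheta}\big)^\circ e^{-i\vartheta}\,d\vartheta.\tag{13}$$

Let $\zeta\in\Delta$, and let $J$ be $[n_0]$ with one or two indices removed. Lemma 6(a), (8) and (12) show that, w.o.p. at $\zeta$,
$$\frac1N\sum_j|b_j|^{p_1}\le C\Big(1+\frac{\log^2N}{N(\eta_0|\hat w|)^{p_1}}\Big)\le C.\tag{14}$$
Harnack's inequality and (3) give $\operatorname{Im}W_J(\zeta)\le3\big(\hat v+\frac{|Z|+2}{N\eta_0}\big)$. Since $N\eta_0\hat v\ge K$, w.o.p.
$$Nq\le\frac Ct\Big(1+\frac{|Z|}K\Big)\le CN^{3\delta}(s+|Z|)\le CN^{-\delta}s\,(s+|Z|).\tag{15}$$

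(a) By (3), $F(\zeta)-\mathbb E_kF(\zeta)=X-\mathbb E_kX$, where $J=[n_0]\setminus k$. This is bounded by $2\pi$. Lemma 8(a), (5) and (15) give
$$\|F(\zeta)^\circ\|_{2r}^2\le C_r\big(s^2+s\|Z\|_r\big),\qquad \zeta\in\Delta.$$
By (13), $\|Z\|_{2r}^2\le C_r(s^2+s\|Z\|_{2r})$. Since $Z$ is bounded for each $N$, it follows that $\|Z\|_{2r}\le C_rs$. This proves (a).

(b) Take arbitrary sequences $\zeta\in\Delta$ and $k\le n_0$, and let $J=[n_0]\setminus k$. We check that the hypotheses of Lemma 8(b) hold in probability.

By (a) and (15), $q/\varepsilon$ is bounded w.o.p. by a variable that tends to $0$ in $L^1$. By (11), $\zeta-E_N\to0$. So Lemma 7 gives $\arg W_J\to\phi$ and $1/|W_J|\to\mu$.

Next, $(G_J)_{jj}=-1/Q_j$. Lemma 8(a), applied to $J\setminus j$, gives $Q_j/W_{J\setminus j}\to1$ in probability, uniformly in $j$. Hence $b_j\to b$ in probability, uniformly in $j$. Together with (14), this gives $\frac1N\sum|b_j-b|^p\to0$ in probability.

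Thus $\varepsilon^{-1}\operatorname{Var}_k(F(\zeta)-\pi S)\to0$ in probability. This variable is always $O(1/\varepsilon)$, and w.o.p. it is at most $C(1+q/\varepsilon)$. So it tends to $0$ in $L^1$. The sequences were arbitrary, so (5) yields
$$\sup_{\zeta\in\Delta}\operatorname{Var}(F(\zeta)-\pi S)=o(s^2).$$
Subtracting $\pi S$ from $F$ does not change (13). Hence $\mathbb E|Z|^2=o(s^2)$ as well. ∎

## 5. Removing the smoothing

**Proposition 10.** There is a deterministic number $d=d(N,E,K)$ such that, w.o.p.,
$$|Z|\le K/8\quad\Longrightarrow\quad|\pi\mathcal N(E)-F(\omega)-d|\le CK.$$
The constant $C$ does not depend on $E$ or $K$.

*Proof.* For $y$ in the upper half-plane, with argument $\varphi$, put
$$h(y)=\arg y-\operatorname{Im}y\,\operatorname{Re}(1/y)=\varphi-\sin\varphi\cos\varphi.$$
Then $|\nabla h(y)|=2\sin^2\varphi/|y|\le2\operatorname{Im}y/|y|^2$. Define
$$\Theta_n(z)=\operatorname{Tr}h(z-A_{[n]})=\operatorname{Im}L_n(z)+N\eta\operatorname{Re}g_n(z).$$
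If $|\operatorname{Re}z-E|\le\operatorname{Im}z$, then $|h(z-\lambda)-\pi\mathbf 1_{\lambda>E}|\le C(\operatorname{Im}z)^2/|z-\lambda|^2$ for all real $\lambda$. For such $z$, therefore,
$$|\Theta_N(z)-\pi\mathcal N(E)|\le CN\operatorname{Im}z\,\operatorname{Im}W_N(z).\tag{16}$$
Let $\Omega_n\in\mathcal F_n$ be the event that Lemma 6(b) and (8) hold for $J=[n]$ throughout $\mathcal D$. W.o.p. all the events $\Omega_n$, $n_0\le n\le N$, hold.

**Step 1: adding one row.** Work on $\Omega_n$. Let $z$ be $\mathcal F_n$-measurable, and write
$$\eta=\operatorname{Im}z,\qquad w=W_n(z),\qquad v=\operatorname{Im}w,\qquad q=\frac v{N\eta|w|^2}.$$
Assume that $N\eta v\ge\log^4N$ and that the disc of radius $3\eta/4$ about $z$ lies in $\mathcal D$. Put
$$z^+=z+\frac1{Nw},\qquad w^+=W_{n+1}(z^+),\qquad\eta^+=\operatorname{Im}z^+=(1-q)\eta.$$
Call a random variable $U$ a *noise term* if
$$|U|\le C,\qquad|\mathbb E[U\mid\mathcal F_n]|+\mathbb E[|U|^2\mid\mathcal F_n]\le C(q+\varepsilon).$$
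Any term of size $O(q)$ is a noise term. We claim that
$$N\eta\,(w^+-w)\quad\text{and}\quad\Theta_{n+1}(z^+)-\Theta_n(z)-h(w)\quad\text{are noise terms.}\tag{17}$$

On the disc, Harnack's inequality and (8) give $\operatorname{Im}W_n\asymp v$ and $|W_n|\asymp|w|$. By the spectral theorem, $|g_n'|+|W_n'|\le Cv/\eta$ and $|W_n''|\le Cv/\eta^2$ there.

Let $\ell=\log Q-\log W_n$, where $Q$ belongs to row $n+1$. By Lemmas 6(b) and 8(a), $\operatorname{Im}\ell(\zeta)$ is a noise term, uniformly on the disc. The formula used in (13) expresses $\eta\ell'(z^+)$ as an average of such terms with bounded weights. So $\eta\ell'(z^+)$ is a noise term too. By (3),
$$L_{n+1}=L_n+\log W_n+\ell,\qquad W_{n+1}=W_n-\frac1N\Big(\frac{W_n'}{W_n}+\ell'\Big).$$
Taylor expansion, with $v\le|w|$, gives
$$W_n(z^+)=w+\frac{W_n'(z)}{Nw}+O\Big(\frac q{N\eta}\Big),\qquad\frac{W_n'}{W_n}(z^+)=\frac{W_n'(z)}w+O\Big(\frac q\eta\Big).$$
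The first-order terms cancel, leaving $N\eta(w^+-w)=-\eta\ell'(z^+)+O(q)$. This is the first claim in (17).

For the second, put $g=g_n(z)=w-z$. Taylor expansion gives
$$\operatorname{Im}L_{n+1}(z^+)-\operatorname{Im}L_n(z)=-\operatorname{Im}(g/w)+\arg w+\operatorname{Im}\ell(z^+)+O(q).$$
Since $g_{n+1}(z^+)=g+(w^+-w)-1/(Nw)$, we also have
$$N\eta^+\operatorname{Re}g_{n+1}(z^+)-N\eta\operatorname{Re}g=\operatorname{Im}(1/w)\operatorname{Re}g-\eta\operatorname{Re}(1/w)+N\eta^+\operatorname{Re}(w^+-w)+O(q).$$
Up to noise terms, the sum of these two expressions is $\arg w-(\operatorname{Im}g+\eta)\operatorname{Re}(1/w)=h(w)$. This proves (17).

**Step 2: following the characteristic.** Define
$$z_{n_0}=\omega,\qquad w_n=W_n(z_n),\qquad z_{n+1}=z_n+\frac1{Nw_n}.$$
We compare this path with the line $\hat z_n=\omega+(n-n_0)/(N\hat w)$, which ends at $\hat z_N=E+i\eta_*$. The heights $\hat\eta_n=\operatorname{Im}\hat z_n$ decrease, and
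$$\hat q_n:=\frac{\hat v}{N\hat\eta_n|\hat w|^2}=1-\frac{\hat\eta_{n+1}}{\hat\eta_n},\qquad\sum_{n_0\le n<N}\hat q_n\le\log\frac{\eta_0}{\eta_*}\le C\log N.$$
Stop the path at the first time $\tau\le N$ at which $\Omega_n$ fails, or $|z_n-\hat z_n|>\eta_*/2$, or $|w_n-\hat w|>\hat v/2$. Put $\tau=\infty$ if there is no such time.

For $n<\tau\wedge N$, Step 1 applies by (11) and (12), with $\eta\asymp\hat\eta_n$ and $q\asymp\hat q_n$. Hence
$$N\hat\eta_n(w_{n+1}-w_n)\qquad\text{and}\qquad\Theta_{n+1}(z_{n+1})-\Theta_n(z_n)-h(w_n)\tag{18}$$
are noise terms.

Put $\Gamma=ts^2\sim N^{-2\delta}s$. Then
$$\sum_n(\hat q_n+\varepsilon)\le2\Gamma,\qquad\Gamma\ge N^{2\delta},\qquad\Gamma\log N=o(K).$$
By Freedman's inequality, w.o.p. all partial sums of both sequences in (18), up to time $\tau\wedge N$, are $O(\Gamma)$. Assume this. Assume also that every $\Omega_n$ holds and that $|Z|\le K/8$.

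Sum by parts against the increasing weights $1/(N\hat\eta_n)$. For $n\le\tau\wedge N$ we get
$$|w_n-\hat w|\le\frac K{8N\eta_0}+\frac{C\Gamma}{N\hat\eta_n}\le\big(\tfrac18+o(1)\big)\hat v.$$
Summing the middle expression, and using (11) and (12),
$$\frac1{N|\hat w|^2}\sum_{j<n}|w_j-\hat w|\le\frac K{8N\hat v}+\frac{C\Gamma}{N\hat v}\sum_j\hat q_j\le\big(\tfrac18+o(1)\big)\eta_*.\tag{19}$$
Since $|w_j|\ge|\hat w|/2$, it follows that $|z_n-\hat z_n|\le(\frac14+o(1))\eta_*$. None of the stopping conditions can therefore occur, and $\tau=\infty$.

The gradient bound for $h$ and (19) give
$$\sum_{j<N}|h(w_j)-h(\hat w)|\le\frac{C\hat v}{|\hat w|^2}\sum_{j<N}|w_j-\hat w|\le CN\hat v\eta_*=CK.$$
Summing the second sequence in (18), we obtain
$$\Theta_N(z_N)=\Theta_{n_0}(\omega)+tN\,h(\hat w)+O(K).$$
By (16), the left side is $\pi\mathcal N(E)+O(K)$. Finally, $\Theta_{n_0}(\omega)=F(\omega)+\operatorname{Re}Z+N\eta_0\operatorname{Re}(\hat w-\omega)$, and the last term is deterministic. ∎

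## 6. Proofs of Theorems 1 and 2 and Corollary 3

### Proof of Theorem 1

Let $R(E)=\mathcal N(E)-\sum_{i<j}\psi(|a_{ij}|,E)$. We first show that
$$\sup_E\|R(E)^\circ\|_r=o(s).\tag{20}$$

Suppose $|E|>N^3$. By the rank inequality and (2), $R(E)$ differs from a constant by at most $C\#\{(i,j):|a_{ij}|>N\}$. All moments of this count are bounded. So we may assume $|E|\le N^3$.

Let a prime denote an independent copy. Propositions 9(a) and 10 give, for every $r$ and $s\le K\le N$,
$$\mathbb P\big(|\mathcal N(E)-\mathcal N'(E)|>CK\big)\le C_r(s/K)^r.$$
Hence $\|\mathcal N(E)^\circ\|_r\le C_rs$ for every $r$. By Lemma 5, the same bound holds for $R(E)^\circ$.

By compactness, it suffices to prove (20) along a sequence $E_N\to E_\infty\in[-\infty,\infty]$. Take $K=\kappa s$, and let $S$ be as in Proposition 9(b). The difference between $S$ and $\sum_{i<j\le N}\psi(|a_{ij}|,E_N)$ has variance $o(s^2)$. This follows from Lemma 5, because the last $tN$ rows contribute only $O(ts^2)$. Propositions 9(b) and 10 now give
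$$\mathbb P\big(|R(E_N)-R'(E_N)|>C\kappa s\big)\to0.$$
Since $\kappa$ is arbitrary, $(R-R')/s\to0$ in probability. By the moment bounds, it tends to $0$ in every $L^r$. Jensen's inequality gives (20).

The bound (20) passes to closed half-lines by taking left limits in $E$ at fixed $N$. Every $f$ of bounded variation can be written as
$$f=f(-\infty)+\int\mathbf 1_{(E,\infty)}\,\nu_1(dE)+\int\mathbf 1_{[E,\infty)}\,\nu_2(dE),\qquad\|\nu_1\|+\|\nu_2\|\le V(f).$$
Minkowski's inequality and Lemma 5 finish the proof. ∎

### Proof of Theorem 2

Fix $\beta$ with $\max(2,2\gamma)<\beta<\alpha$. We claim that, for all $R$ above a constant,
$$\mathbb E\mathcal N(R)\le Cs^2R^{-\beta},\qquad\int_R^\infty\operatorname{Var}\mathcal N(E)\,dE\le Cs^2R^{1-\beta}.\tag{21}$$

*First bound.* Choose $\chi>0$ with $\chi\beta<\beta/2-1$. We use the following consequence of [BvH, Corollary 3.12 and Remark 3.13]. A Hermitian matrix with independent centered entries, of variance at most $C/N$ and modulus at most $2N^{-\chi}$, has norm $O(1)$ w.o.p. (In the complex case, apply it to the symmetric dilations of the real and imaginary parts of the upper triangle.)

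The means of the variables $a_{ij}\mathbf 1_{|a_{ij}|\le N^{-\chi}}$ are $O(N^{\chi(\beta-1)-\beta/2})=O(1/N)$. So the matrix formed by these variables has norm at most $C$ w.o.p.

Also $N\,\mathbb P(|a|>N^{-\chi})\le N^{-c}$. Hence, for a large constant $l$, every row has at most $l$ entries above $N^{-\chi}$. The failure probability is an arbitrarily large negative power of $N$.

On these two events, the entries of modulus at most $R/(2l)$ form a matrix of norm at most $C+R/2\le R$. The rank inequality gives $\mathcal N(R)\le\#\{(i,j):|a_{ij}|>R/(2l)\}$, whose mean is at most $Cs^2R^{-\beta}$ by (1).

On the exceptional event use $\mathcal N(R)\le N\|A\|^\beta R^{-\beta}$. For $\beta<\beta_1<\alpha$, the $L^{\beta_1}$ norm of $\|A\|$ is $O(N^2)$. By Hölder's inequality, this event contributes $O(R^{-\beta})$ when $l$ is large.

*Second bound.* Let a superscript $(k)$ denote removal of row and column $k$. By interlacing, $\mathcal N-\mathcal N^{(k)}\in\{0,1\}$. So (5) gives $\operatorname{Var}\mathcal N(E)\le\sum_k\mathbb E[\mathcal N(E)-\mathcal N^{(k)}(E)]$.

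Put $B=A-R$, and let $P$ be the projection onto its positive eigenspace. Since $0\le P^{(k)}\le1$,
$$\operatorname{Tr}(B^{(k)})_+\ge\operatorname{Tr}P^{(k)}B^{(k)}=\operatorname{Tr}B_+-2(B_+)_{kk}+P_{kk}B_{kk}.$$
Using $\int_R^\infty\mathcal N=\operatorname{Tr}B_+$, we obtain
$$\int_R^\infty\sum_k(\mathcal N-\mathcal N^{(k)})\le2\int_R^\infty\mathcal N+2R\,\mathcal N(R)+\sum_k|a_{kk}|\mathbf 1_{|a_{kk}|>R}.$$
Taking expectations and using the first bound and (1) proves (21).

*Conclusion.* Let $f_R(y)=(f_2(y)-f_2(R))\mathbf 1_{y>R}$. Then $\operatorname{Tr}f_R(A)=\int_R^\infty f_2'\,\mathcal N$. Apply Minkowski's inequality, and then Cauchy–Schwarz on dyadic intervals. By (21),
$$\|(\operatorname{Tr}f_R(A))^\circ\|_2\le C\sum_{j\ge0}(2^jR)^{\gamma-1/2}\,s\,(2^jR)^{(1-\beta)/2}\le CsR^{\gamma-\beta/2}.$$
By (1), $\|S_N(f_R)^\circ\|_2$ satisfies the same bound. The negative half-line is treated in the same way.

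After these two tails are removed, $f$ has bounded variation. Apply Theorem 1 and let $R\to\infty$. This gives $\|(\operatorname{Tr}f(A)-S_N(f))^\circ\|_2=o(s)$, and Lemma 5 completes the proof. ∎

### Proof of Corollary 3

Part (a) follows from Theorem 2 and (2). By Theorem 1 and Lemma 5, it also holds along any sequence $E_N\to E$.

For (b), the semicircle law gives $\gamma_N\to E$. Consider the measures
$$s^{-1}\,\mathbb E\sum_j\delta_{N(\lambda_j-\gamma_N)/s}.$$
By Lemma 7, their Poisson integrals converge pointwise to the constant $\rho(E)$. So the measures converge vaguely to $\rho(E)\,dy$. For fixed $y$ this gives
$$\mathbb E\mathcal N(\gamma_N+ys/N)=i-(\rho(E)y+o(1))s.$$
Since $\lambda_i>E'$ exactly when $\mathcal N(E')\ge i$, part (b) follows from (a). ∎

## 7. Proof of Theorem 4

Let $\mathcal B$ be the Banach space of complex $\theta$-Hölder functions supported in $[-1,1]$. Let $\tilde A$ be $A$ with its last row and column resampled, and put
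$$T_Nf=\operatorname{Tr}f(A)-\operatorname{Tr}f(\tilde A).$$
Suppose the theorem is false. Then $T_Nf/s$ is tight for every $f\in\mathcal B$.

For $\kappa>0$, the sets $\{f:\sup_N\mathbb P(|T_Nf|>ls)\le\kappa/2\}$, $l\in\mathbb N$, are closed and cover $\mathcal B$. By Baire's theorem one of them contains a ball. By linearity,
$$\mathbb P\big(|T_Nf|>C_\kappa s\|f\|_{\mathcal B}\big)\le\kappa\qquad\text{for all }N\text{ and all }f\in\mathcal B.\tag{22}$$
We construct functions that violate (22).

Take $\delta$ so small that also $\sqrt\varepsilon=o(N^{-\delta})$ and $1-\alpha/4+\theta<\frac12-2\delta$. Put
$$\eta=N^{-1+2\delta},\qquad\sigma=(N\eta)^{-1/2}=N^{-\delta},\qquad z_j=j\eta+i\eta\quad(j\in\mathbb Z,\ |j\eta|\le\tfrac12).$$
By (3) with $J=[N-1]$,
$$U_j:=T_N\Big(\frac\eta{\,\cdot\,-z_j}\Big)=-\eta\Big(\frac{Q'}Q-\frac{\tilde Q'}{\tilde Q}\Big)(z_j).$$

Condition on $A_J$. By Lemmas 6(b) and 7 and Cauchy's formula, with probability tending to one we have, at every $z_j$,
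$$|W|\asymp\operatorname{Im}W\asymp1,\qquad\eta W'=o(1),\qquad\frac1N\sum_i\big(|G_{ii}|^2+\eta^2|(G^2)_{ii}|^2\big)\le C.$$
On the same event, $\eta^4\operatorname{Tr}|G|^4\asymp N\eta$. The upper bound follows from $\eta^2|G|^2\le1$. For the lower bound, sum the inequality
$$\frac{3\eta^4}{(y^2+\eta^2)^2}\ge\frac{\eta^2}{y^2+\eta^2}-\frac{\eta^2}{y^2+4\eta^2}$$
over $y=\lambda-\operatorname{Re}z_j$, and apply Lemma 7 at heights $\eta$ and $2\eta$.

Recall that $Q=W+\xi+D$, so that $\xi'=\sum_{i\ne l}\bar a_i(G^2)_{il}a_l$. Because $x$ is real or $\mathbb Ex^2=0$,
$$\mathbb E_N|\eta\xi'|^2\asymp\frac{\eta^2}{N^2}\sum_{i\ne l}|(G^2)_{il}|^2\asymp\sigma^2.$$
Fix $r\in(2,\alpha)$. Martingale differences satisfy $\|\sum d_i\|_r^2\le C\sum\|d_i\|_r^2$. Applying this twice gives $\|\eta\xi'\|_r\le C\sigma$.

By (4), $\xi=O_{\mathbb P}(\sigma)$. By (9), both $D$ and $\eta D'$ are $o_{\mathbb P}(\sigma)$. Therefore, uniformly in $j$,
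$$U_j=-\eta(\xi'-\tilde\xi')/W+o_{\mathbb P}(\sigma).$$
The Paley–Zygmund inequality gives $\mathbb P(|U_j|\ge c\sigma)\ge c$ for all $j$. Hence, with probability at least $c/2$, at least a fraction $c/2$ of the indices satisfy $|U_j|\ge c\sigma$.

Apply Paley–Zygmund again, now to the sum of the $U_j$ with independent random signs. By averaging, there are deterministic signs $e_j$ and a constant $c_1>0$ such that
$$\mathbb P\Big(\Big|\sum_je_jU_j\Big|\ge c_1\sigma\eta^{-1/2}\Big)\ge c_1,\qquad\text{where }\ \sigma\eta^{-1/2}=N^{1/2-2\delta}.\tag{23}$$

Let $f_0(y)=\sum_je_j\eta/(y-z_j)$. Then $\|f_0\|_\infty\le C\log N$ and $\|f_0'\|_\infty\le C/\eta$. Let $\chi$ be a smooth cutoff that is supported in $[-1,1]$ and equals $1$ on $[-\frac34,\frac34]$. Put $f=\chi f_0$, so that $\|f\|_{\mathcal B}\le CN^\theta\log N$.

The function $(1-\chi)f_0$ has total variation $O(1)$. By interlacing, $T_Nf=\sum_je_jU_j+O(1)$. On the other hand,
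$$s\|f\|_{\mathcal B}\le N^{1-\alpha/4+\theta+o(1)}=o(N^{1/2-2\delta}).$$
So (23) contradicts (22) with $\kappa<c_1$. ∎

## References

[A] A. Aggarwal, *Bulk universality for generalized Wigner matrices with few moments*, arXiv:1612.00421.

[B] P. Biane, *On the free convolution with a semi-circular distribution*, Indiana Univ. Math. J. 46 (1997), 705–718.

[BGT] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[BM] F. Benaych-Georges and A. Maltsev, *Fluctuations of linear statistics of half-heavy-tailed random matrices*, arXiv:1410.5624.

[BvH] A. S. Bandeira and R. van Handel, *Sharp nonasymptotic bounds on the norm of random matrices with independent entries*, Ann. Probab. 44 (2016), 2479–2506.

[H] Y. He, *Bulk eigenvalue fluctuations of sparse random matrices*, arXiv:1904.07140.

[LM] A. Lodhia and A. Maltsev, *Covariance kernel of linear spectral statistics for half-heavy tailed Wigner matrices*, arXiv:2010.04219.

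[M] S. Malysheva, *Central limit theorem for traces of the resolvents of half-heavy tailed sample covariance matrices*, arXiv:2307.10848.

[SW] P. von Soosten and S. Warzel, *Random characteristics for Wigner matrices*, arXiv:1906.10677.
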